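\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Zt}{{\mathbb Z}_{(2)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\nn}{{\bf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zA}{\zeta_{\mathcal{A}}}
\newcommand{\zS}{\zeta_{\mathcal{S}}}
\newcommand{\za}{\zeta^{\mathfrak{a}}}
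\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}

\title{On Zhao's basis for finite and symmetric Euler sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao conjectured that the finite Euler sums whose index is $\bar 1$ followed by $1$'s and $2$'s form a basis of the space of finite Euler sums. We prove that they span this space in every weight, with an extension to all prime powers, and that their motivic lifts form a basis. Their linear independence remains open and is now equivalent to the dimension conjecture.
\end{abstract}

\maketitle

\section{Introduction and main results}

Finite Euler sums are alternating multiple harmonic sums taken modulo all large primes. In his work on the level two analogue of the Kaneko--Zagier conjecture \cite{KZ}, Zhao proposed an explicit basis for them (see \cite{Zhao1,Zhao2,Zhao3}). We prove that every finite Euler sum is a linear combination of the proposed elements, and that the same combination expresses the corresponding symmetric Euler sum.

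\subsection{Notations}
A \emph{signed index} is a tuple $\kk=(k_1,\ldots,k_r;\eps_1,\ldots,\eps_r)$ with integers $k_i\ge1$ and signs $\eps_i=\pm1$. Put $\wt(\kk)=k_1+\cdots+k_r$ and $\len(\kk)=r$. In examples we drop the signs and write $\overline{k_i}$ when $\eps_i=-1$. The Fibonacci numbers are normalized by $F_1=F_2=1$, and $\Zt$ is the ring of rational numbers with odd denominator.

\subsection{A review: Zhao's conjecture}
For a prime $p$, let
\[
H_p(\kk)=\sum_{p>m_1>\cdots>m_r>0}\ \prod_{i=1}^r\frac{\eps_i^{m_i}}{m_i^{k_i}}.
\]
The \emph{finite Euler sum} $\zA(\kk)$ is the class of $(H_p(\kk)\bmod p)_p$ in the $\Q$-algebra $\A=\prod_p\F_p/\bigoplus_p\F_p$. Let $\E^{\A}_w$ be the $\Q$-span of the finite Euler sums of weight $w$. For $w\ge1$ put
\[
\BB_w=\{(\bar1,b_2,\ldots,b_r)\mid b_i\in\{1,2\},\ 1+b_2+\cdots+b_r=w\}.
\]
This set has $F_w$ elements.

\begin{conj}[Zhao]\label{conj:Zhao}
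The elements $\zA(\bb)$, $\bb\in\BB_w$, form a basis of $\E^{\A}_w$.
\end{conj}

The bound $\dim\E_w^{\A}\le F_w$ follows from the theory of $p$-adic periods (see Theorem \ref{thm:padic}), but that argument does not say which sums span. To our knowledge, the spanning part of Conjecture \ref{conj:Zhao} has been known only in small weights. Zhao's conjectural basis at level one was recently treated by Seki \cite{Seki1,Seki2}.

\subsection{Finite and symmetric Euler sums}
Let $\E$ be the $\Q$-algebra spanned by the Euler sums $\zeta(\kk)$, the limits of the convergent sums $H_p(\kk)$ as $p\to\infty$. For divergent $\kk$, we use the shuffle regularization with parameter $0$. The \emph{symmetric Euler sum} $\zS(\kk)$ is the class in $\E/\zeta(2)\E$ of
\[
\sum_{j=0}^r\Bigl(\prod_{i=1}^j(-1)^{k_i}\eps_i\Bigr)\,
\zeta(k_j,\ldots,k_1;\eps_j,\ldots,\eps_1)\,
\zeta(k_{j+1},\ldots,k_r;\eps_{j+1},\ldots,\eps_r).
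\]
Write $\overline{\E}_w$ for the subspace of $\E/\zeta(2)\E$ spanned by the Euler sums of weight $w$. Our main result is the following.

\begin{thm}\label{thm:main}
For every signed index $\kk$ of weight $w\ge1$, there are rational numbers $c(\kk,\bb)$ such that
\[
\zA(\kk)=\sum_{\bb\in\BB_w}c(\kk,\bb)\,\zA(\bb),\qquad
\zS(\kk)=\sum_{\bb\in\BB_w}c(\kk,\bb)\,\zS(\bb)
\]
and $2^{\len(\kk)-\len(\bb)}c(\kk,\bb)\in\Zt$. Moreover, the elements $\zS(\bb)$, $\bb\in\BB_w$, span $\overline{\E}_w$.
\end{thm}

The last assertion is a level two form of Yasuda's theorem \cite{Yasuda}, with an explicit spanning set. We do not prove that the $\zA(\bb)$ are linearly independent. What remains of Zhao's conjecture is the lower bound for the dimension.

\begin{cor}\label{cor:dim}
Conjecture \ref{conj:Zhao} holds in weight $w$ if and only if $\dim\E^{\A}_w=F_w$. In that case $\zA(\kk)\mapsto\zS(\kk)$ is a well-defined linear map of $\E_w^{\A}$ onto $\overline{\E}_w$.
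\end{cor}

\subsection{Congruences modulo prime powers}
The first identity of Theorem \ref{thm:main} is the leading term of an expansion to all orders.

\begin{thm}\label{thm:powers}
For every signed index $\kk$ of weight $w\ge1$, there are rational numbers $c(\kk,\bb)$, indexed by $\bb\in\bigcup_{j\ge w}\BB_j$, with the following property. For each $n\ge1$ and all sufficiently large primes $p$,
\[
H_p(\kk)\equiv\sum_{j=0}^{n-1}p^j\sum_{\bb\in\BB_{w+j}}c(\kk,\bb)\,H_p(\bb)\pmod{p^n}.
\]
\end{thm}

\subsection{The motivic statement}
Let $\OO=\bigoplus_w\OO_w$ be the ring of functions on the unipotent motivic Galois group of $\Z[1/2]$. The elements $\zA(\kk)$ and $\zS(\kk)$ have a common lift $\za(\kk)\in\OO_{\wt(\kk)}$ (see Definition \ref{def:motivic}). For these lifts, the whole of Zhao's conjecture is true.

\begin{thm}\label{thm:motivic}
For every $w\ge1$, the elements $\za(\bb)$, $\bb\in\BB_w$, form a basis of $\OO_w$. For each signed index $\kk$ of weight $w$, the element $2^{\len(\kk)}\za(\kk)$ is a $\Zt$-linear combination of the $2^{\len(\bb)}\za(\bb)$.
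\end{thm}

As in the work of Deligne \cite{Deligne2} and Brown \cite{Brown}, we prove independence by reducing the Galois action modulo $2$. Their arguments work in a graded quotient, for the depth or for the level. We determine the reduction of one part of the action in all depths at once (Theorem \ref{thm:generators}).

The geometric input is a pair of identities on $M_{0,5}$. Both are forms of the confluence relations of Hirose and Sato \cite{HS1,HS2}. The use of the curve $(\lambda,\lambda^2)$, the rescaling by $2^{\len}$, and the resulting odd denominators go back to \cite{HS2}, where they are applied to Deligne's basis. We extract only a congruence for the first two letters of a word, and then propagate it with the Poincar\'e--Birkhoff--Witt theorem for restricted Lie algebras. Squares of generators in characteristic two also occur in the recent proof of the Deligne--Drinfeld conjecture \cite{OpenAI}; see \cite{Hirose} for a related result on odd denominators.

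\subsection{Contents}
Section 2 collects the known results that we need. Section 3 deduces Theorems \ref{thm:main} and \ref{thm:powers} from Theorem \ref{thm:motivic}, which is proved in Section 4. Section 5 works out weight three and comments on linear independence.

\section{Preliminaries}

\subsection{The motivic Galois group of $\Z[1/2]$}\label{subsec:galois}
We follow \cite{DG,Deligne2}. Let $U$ be the pro-unipotent radical of the Tannaka group of mixed Tate motives over $\Z[1/2]$, for the canonical fibre functor. Its graded Lie algebra $\uu=\bigoplus_{n\ge1}\uu_n$ is free on one generator in each odd degree. The ring $\OO$ of functions on $U$ is the graded dual of the enveloping algebra of $\uu$. Hence, for $w\ge1$, the dimension of $\OO_w$ is the number of compositions of $w$ into odd parts, which is $F_w$.

Put
\[
C_1=\PP^1\setminus\{0,1,\infty\},\qquad C_2=C_1\setminus\{-1\},\qquad V=\Q\langle e_0,e_1,e_{-1}\rangle.
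\]
The letter $e_a$ corresponds to the form $dt/(t-a)$, and words are read from the beginning of a path to its end. We set $e_\infty=-e_0-e_1-e_{-1}$ and write $\langle S,W\rangle$ for the coefficient of a word $W$ in a series $S$. Let $\iota$ be the automorphism of $V$ exchanging $e_1$ and $e_{-1}$ and fixing $e_0$.

The group $U$ acts on the de Rham fundamental groupoid of $C_2$, with unit tangent vectors as base points. A point $g$ of $U$ sends the unit path from $0$ to $a=\pm1$ to a group-like series $\Phi_a(g)$, and $\Phi_{-1}=\iota\Phi_1$. It acts on the completion of $V$ by the automorphism
\[
g(e_0)=e_0,\qquad g(e_a)=\Phi_a(g)\,e_a\,\Phi_a(g)^{-1}\quad(a=\pm1).
\]
An element $\sigma\in\uu_n$ acts on $V$ by a derivation $D_\sigma$ satisfying
\begin{equation}\label{eq:D}
D_\sigma e_0=0,\qquad D_\sigma e_a=[\psi_a,e_a]\quad(a=1,-1,\infty).
\end{equation}
Here $\psi_a=\psi_a(\sigma)$ is the Lie polynomial of degree $n$ obtained by applying $\sigma$ to the unit path from $0$ to $a$, and $\psi_{-1}=\iota\psi_1$. The line $\uu_1$ is spanned by an element $\sigma_1$ with $\psi_1(\sigma_1)=e_{-1}$.

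\begin{thm}[Deligne \cite{Deligne2}]\label{thm:Deligne}
The map $\sigma\mapsto\psi_1(\sigma)$ is injective, and $\OO$ is the algebra of motivic Euler sums modulo the motivic $\zeta(2)$.
\end{thm}

In particular there is an algebra homomorphism $\per:\OO\to\E/\zeta(2)\E$ with $\per(\OO_w)=\overline{\E}_w$. It sends $\langle\Phi_1,W\rangle$ to the regularized iterated integral of $W$ over $[0,1]$.

\subsection{Motivic symmetric Euler sums}
For a signed index $\kk$ of length $r$, put $z_i=-\eps_1\cdots\eps_i$ for $0\le i\le r$, so that $z_0=-1$. Define the word
\[
W(\kk)=e_{z_r}e_0^{k_r-1}\,e_{z_{r-1}}e_0^{k_{r-1}-1}\cdots e_{z_1}e_0^{k_1-1}\,e_{z_0}.
\]

\begin{defn}\label{def:motivic}
For $l\ge0$, let $\za_l(\kk)\in\OO_{\wt(\kk)+l}$ be the function
\[
g\longmapsto(-1)^r\bigl\langle g(e_{-1}-e_1),\,W(\kk)e_0^l\bigr\rangle .
\]
We put $\za(\kk)=\za_0(\kk)$.
\end{defn}

\begin{lem}\label{lem:real}
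We have $\per(\za(\kk))=\zS(\kk)$.
\end{lem}

\begin{proof}
The coefficient of $W(\kk)$ in $\sum_{a=\pm1}(-a)\Phi_ae_a\Phi_a^{-1}$ is
\[
\sum_{j=0}^r(-z_j)\,\bigl\langle\Phi_{z_j},e_{z_r}e_0^{k_r-1}\cdots e_{z_{j+1}}e_0^{k_{j+1}-1}\bigr\rangle\,
\bigl\langle\Phi_{z_j}^{-1},e_0^{k_j-1}e_{z_{j-1}}\cdots e_0^{k_1-1}e_{z_0}\bigr\rangle .
\]
The period of the first bracket is $(-1)^{r-j}\zeta(k_{j+1},\ldots,k_r;\eps_{j+1},\ldots,\eps_r)$. Inverting a group-like series reverses each word and multiplies it by $-1$ to the power of its length. So the period of the second bracket is
\[
(-1)^{j+k_1+\cdots+k_j}\zeta(k_j,\ldots,k_1;\eps_j,\ldots,\eps_1).
\]
Since $-z_j=\eps_1\cdots\eps_j$, the lemma follows.
\end{proof}

The link with finite sums is given by the following theorem, which we state in the conventions above. Part (i) is due to Jarossay \cite{Jarossay}, and part (ii) to Chatzistamatiou \cite{Chatz}. See also the work of Akagi, Hirose and Yasuda \cite{AHY}, and see \cite{Yamashita} for the point $g_p$.

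\begin{thm}\label{thm:padic}
For all sufficiently large primes $p$, the crystalline Frobenius gives a point $g_p\in U(\Q_p)$ with the following properties.
\begin{enumerate}
\item[(i)] For every signed index $\kk$,
\[
p^{\wt(\kk)}H_p(\kk)=\sum_{l\ge0}\za_l(\kk)(g_p).
\]
\item[(ii)] The coefficient in $\Phi_{\pm1}(g_p)$ of any word of length $j$ lies in the ideal $I_j=\sum_{i\ge j}(p^i/i!)\Z_p$.
\end{enumerate}
\end{thm}

\subsection{The Galois cocycle}\label{subsec:cocycle}
Let
\[
M=M_{0,5}=\{(s,t)\in C_1\times C_1\mid s\ne t\},
\]
and let $\overline M$ be the blow-up of $\PP^1\times\PP^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. The graded Lie algebra $\pp(M)$ of its unipotent fundamental group is generated by the coefficients of the form
\[
\Omega=X\,d\log s+Y\,d\log(s-1)+X'\,d\log t+Y'\,d\log(t-1)+Z\,d\log(s-t).
\]
Its defining relations are
\begin{equation}\label{eq:relations}
\begin{gathered}{}
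[X,Y']=0,\qquad [X',X+Z]=0,\qquad [Z,X+X']=0,\\
[X',Y]=0,\qquad [Y',Y+Z]=0,\qquad [Z,Y+Y']=0.
\end{gathered}
\end{equation}
It is the semidirect product of the ideal freely generated by $X',Y',Z$ and the subalgebra freely generated by $X,Y$. The Lie algebra $\pp(C_2)$ is free on $e_0,e_1,e_{-1}$. The Lie algebra $\pp(C_1)$ is free on the residues at $0$ and $1$, which we call $x$ and $y$.

Let $T$ be one of $C_1,C_2,M$, with compactification $\overline T$. The unipotent path torsors of $T$, between ordinary or tangential base points, carry mixed Hodge--Tate structures. These are compatible with composition of paths, with morphisms, and with the passage to the punctured normal bundle of a boundary component; see \cite[\S15]{Deligne1}, \cite{HZ} and \cite[\S4]{DG}.

The Hodge realization of mixed Tate motives over $\Q$ is fully faithful, with image stable under subobjects \cite[Proposition 2.14]{DG}. So any $\sigma\in\uu_n$ lifts to an element of degree $n$ in the Tannakian Lie algebra of mixed Hodge--Tate structures. Suppose that $n\ge2$, and fix a lift. Applying it to unit paths, we obtain elements
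\[
c_T(P,P')\in\pp(T)_n\qquad\bigl(P,P'\in\overline T(\Q)\bigr).
\]
They do not depend on the tangent vectors chosen at boundary points. Indeed, a change of tangent vector contributes a Kummer extension, on which an element of degree $n\ge2$ acts trivially. The compatibilities above give the following rules.
\begin{enumerate}
\item[(a)] $c_T(P,P')+c_T(P',P'')=c_T(P,P'')$.
\item[(b)] If $\gamma:C_i\to T$ is a non-constant morphism, extended to $\PP^1$, then $\gamma_*c_{C_i}(P,P')=c_T(\gamma P,\gamma P')$. The map $\gamma_*$ is read off from the residues of the pull-back of the universal logarithmic form on $T$.
\item[(c)] Rule (b) also holds for the inclusion in $\overline M$ of a boundary component, identified with $C_1$. One restricts $\Omega$ after removing its polar part along the component.
\end{enumerate}
In (c), a different local equation changes the residues by multiples of an element that commutes with them. This does not affect Lie polynomials of degree at least two. Finally, $c_{C_2}(0,a)=\psi_a$.

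\section{Proofs of Theorems \ref{thm:main} and \ref{thm:powers}}

In this section we assume Theorem \ref{thm:motivic}.

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Put $\widehat\zeta(\kk)=\sum_{l\ge0}\za_l(\kk)\in\prod_j\OO_j$. For each $j\ge1$, the lowest terms of the $\widehat\zeta(\bb)$ with $\bb\in\BB_j$ form a basis of $\OO_j$. By induction on the degree, there are unique rational numbers $c(\kk,\bb)$ with
\begin{equation}\label{eq:expansion}
\widehat\zeta(\kk)=\sum_{j\ge w}\sum_{\bb\in\BB_j}c(\kk,\bb)\,\widehat\zeta(\bb).
\end{equation}

Fix $n$ and put $m=w+n$. Let $p>m$ be a prime to which Theorem \ref{thm:padic} applies, and which divides no denominator of the finitely many $c(\kk,\bb)$ with $\wt(\bb)<m$. Since $I_iI_j\subset I_{i+j}$, part (ii) of that theorem gives $\za_l(\kk')(g_p)\in I_{\wt(\kk')+l}$ for every signed index $\kk'$. Also $I_j\subset p^m\Z_p$ for $j\ge m$, because $p>m$.

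Now keep the components of degree less than $m$ in \eqref{eq:expansion} and evaluate them at $g_p$. By Theorem \ref{thm:padic}(i),
\[
p^wH_p(\kk)\equiv\sum_{w\le j<m}\ \sum_{\bb\in\BB_j}c(\kk,\bb)\,p^jH_p(\bb)\pmod{p^m}.
\]
Dividing by $p^w$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:dim}]
The component of degree $w$ in \eqref{eq:expansion} is
\[
\za(\kk)=\sum_{\bb\in\BB_w}c(\kk,\bb)\,\za(\bb).
\]
Theorem \ref{thm:motivic} gives the statement about denominators. The identity for $\zA$ is the case $n=1$ of Theorem \ref{thm:powers}. The identity for $\zS$ follows on applying $\per$ and Lemma \ref{lem:real}. Since $\per(\OO_w)=\overline\E_w$, the $\zS(\bb)$ span $\overline\E_w$.

The $F_w$ elements $\zA(\bb)$ span $\E_w^{\A}$, so they form a basis exactly when its dimension is $F_w$. In that case the linear map $\zA(\bb)\mapsto\zS(\bb)$ is onto $\overline\E_w$, and it sends each $\zA(\kk)$ to $\zS(\kk)$.
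\end{proof}

\section{Proof of Theorem \ref{thm:motivic}}

\subsection{Generators modulo two}
Let $R=\Q\langle x,y\rangle$. For $u\in R$, write $u^y$ for the sum of the terms of $u$ that end in $y$. If $u$ has no constant term, define $\partial_xu$ and $\partial_yu$ by $u=x\,\partial_xu+y\,\partial_yu$.

To $\sigma\in\uu_n$ we attach three elements of $R$:
\begin{gather*}
f=\psi_1(x,y,0),\qquad \chi=\psi_{-1}(x,y,0),\\
\varphi=\sum_{W}\bigl\langle\psi_1,W(e_0,e_1)\,e_{-1}\bigr\rangle\,W(x,y),
\end{gather*}
where $W$ runs over the words in two letters. The three arguments of $\psi_{\pm1}$ are substituted for $e_0,e_1,e_{-1}$, in this order. Put
\[
\xi=2x,\qquad \theta=(\xi+y)^2,\qquad \Lambda=\Zt\langle\xi,y\rangle,\qquad \Lambda'=\Zt\langle 2e_0,e_1,e_{-1}\rangle .
\]
Define $\alpha,\beta\in R$ by
\[
\chi=\xi\alpha+y\beta .
\]
If $\psi_1\in\Lambda'$, then $\psi_{-1}\in\Lambda'$, the derivation $D_\sigma$ preserves $\Lambda'$, and $f,\chi,\varphi,\alpha,\beta$ lie in $\Lambda$.

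\begin{thm}\label{thm:generators}
For every odd $n=2k+1\ge1$ there is an element $\sigma_n\in\uu_n$ with $\psi_1\in\Lambda'$ and
\[
f\in4\Lambda,\qquad \varphi\equiv\beta-2\alpha\pmod{4\Lambda},\qquad \chi\equiv\ad(\theta)^k(y)\pmod{2\Lambda}.
\]
\end{thm}

We derive Theorem \ref{thm:motivic} from this result in the next subsection, and prove Theorem \ref{thm:generators} afterwards.

\subsection{Deduction of Theorem \ref{thm:motivic}}
Write $D_n=D_{\sigma_n}$. For a composition $\nn=(n_1,\ldots,n_l)$ of $w$ into odd parts $n_i=2\kappa_i+1$, put
\[
S_\nn=D_{n_l}\cdots D_{n_1}(e_{-1}-e_1)\in\Lambda'.
\]
The element $\sigma_{n_l}\cdots\sigma_{n_1}$ of the enveloping algebra is a linear form on $\OO_w$. Its value on $\za(\kk)$ is $(-1)^{\len(\kk)}\langle S_\nn,W(\kk)\rangle$. We normalize this value by setting
\[
N(\nn,\kk)=(-1)^{\len(\kk)}\,2^{\len(\kk)-w-1}\langle S_\nn,W(\kk)\rangle .
\]
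The word $W(\kk)$ contains $e_0$ exactly $w-\len(\kk)$ times. So, up to sign, $N(\nn,\kk)$ is half of a coefficient of $S_\nn$ written in the letters $2e_0,e_1,e_{-1}$.

\begin{prop}\label{prop:invertible}
The square matrix $(N(\nn,\bb))$, with $\bb\in\BB_w$, has entries in $\Zt$ and is invertible over $\Zt$.
\end{prop}

\begin{proof}
Let $J\subset V$ be the ideal spanned by the words in which $e_{-1}$ is followed by another letter. It is stable under every $D_\sigma$, by \eqref{eq:D}. Identifying $e_0=x$ and $e_1=y$, we have $V/J=R\oplus Re_{-1}$. Modulo $J$,
\[
D_\sigma e_1\equiv[f,y]-y\varphi\,e_{-1},\qquad D_\sigma e_{-1}\equiv\chi\,e_{-1}.
\]
Therefore
\begin{equation}\label{eq:action}
D_\sigma(u+ve_{-1})\equiv\delta u+(\delta v+v\chi-u^y\varphi)\,e_{-1}\pmod J,
\end{equation}
where $\delta$ is the derivation of $R$ with $\delta x=0$ and $\delta y=[f,y]$. For $\sigma=\sigma_n$ we have $\delta\Lambda\subset4\Lambda$.

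We mark the objects attached to $\sigma_n$ with the subscript $n$. Write $S_\nn\equiv u_\nn+v_\nn e_{-1}$ modulo $J$, and apply \eqref{eq:action} repeatedly, starting from $(u,v)=(-y,1)$. After the first step, $u\in4\Lambda$ and
\[
v=\chi_{n_1}+y\varphi_{n_1}\equiv\xi\alpha_{n_1}+2y(\beta_{n_1}-\alpha_{n_1})\pmod{4\Lambda}.
\]
Each later step keeps $u$ in $4\Lambda$ and, modulo $4\Lambda$, multiplies $v$ on the right by $\chi_{n_i}$. Hence $\partial_yv_\nn\in2\Lambda$ and
\[
\tfrac12\partial_yv_\nn\equiv(\beta_{n_1}-\alpha_{n_1})\,\chi_{n_2}\cdots\chi_{n_l}\pmod{2\Lambda}.
\]
Now $\chi=(\xi+y)\alpha+y(\beta-\alpha)$, while $\ad(\theta)^k(y)\equiv y\theta^k$ modulo $2\Lambda+\theta\Lambda$. As $\xi+y$ and $y$ generate $\Lambda$ freely, we get $\beta_{n_1}-\alpha_{n_1}\equiv\theta^{\kappa_1}$ modulo $2\Lambda$. Thus
\begin{equation}\label{eq:product}
\tfrac12\partial_yv_\nn\equiv\theta^{\kappa_1}\cdot\ad(\theta)^{\kappa_2}(y)\cdots\ad(\theta)^{\kappa_l}(y)\pmod{2\Lambda}.
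\end{equation}

For $\bb=(\bar1,b_2,\ldots,b_r)$ we have
\[
W(\bb)=y\cdot x^{b_r-1}y\cdots x^{b_2-1}y\cdot e_{-1}.
\]
So $\pm N(\nn,\bb)$ is the coefficient of the word $\xi^{b_r-1}y\cdots\xi^{b_2-1}y$ in $\frac12\partial_yv_\nn$, and it lies in $\Zt$. As $\bb$ varies, these words are exactly the words of length $w-1$ composed of the blocks $y$ and $\xi y$. It remains to show that their coefficients in the products \eqref{eq:product} form an invertible matrix over $\F_2$. We do this in two triangular steps.

First regard $\theta$ and $y$ as free letters, of degrees $2$ and $1$, with $y<\theta$. The lexicographically smallest monomial of \eqref{eq:product} is $\theta^{\kappa_1}y\theta^{\kappa_2}\cdots y\theta^{\kappa_l}$, with coefficient $1$. Every monomial of degree $w-1$ arises in this way from exactly one $\nn$. So the products \eqref{eq:product} are related to the monomials in $\theta,y$ by a unitriangular matrix.

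Next expand a monomial in $\theta,y$ by means of $\theta=\xi\xi+\xi y+y\xi+yy$, and order words lexicographically with $y<\xi$. Among the resulting words that do not contain $\xi\xi$, the largest is obtained by replacing each $\theta$ by $\xi y$, and it has coefficient $1$. This replacement is a bijection from the monomials onto the words composed of the blocks $y$ and $\xi y$. So the second matrix is also unitriangular.
\end{proof}

\begin{prop}\label{prop:integral}
We have $N(\nn,\kk)\in\Zt$ for every signed index $\kk$ of weight $w$.
\end{prop}

\begin{proof}
Put $K=[\Lambda',2e_0]+2\Lambda'$. Every $D_n$ preserves $K$, since it preserves $\Lambda'$ and kills $e_0$. We claim that $D_n(e_1+e_{-1})\in K$. For $n=1$ this element is zero. For $n\ge3$, \eqref{eq:D} gives
\begin{equation}\label{eq:infinity}
D_n(e_1+e_{-1})=\tfrac12[\psi_\infty,2e_0]+[\psi_\infty,e_1+e_{-1}].
\end{equation}
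Suppose that $\psi_\infty\ne0$, and write $\psi_\infty=2^m\rho$ with $\rho\in\Lambda'\setminus2\Lambda'$. The Lie polynomial $\rho$ contains no pure power of $e_0$, so $[\rho,2e_0]\notin2\Lambda'$. The left side of \eqref{eq:infinity} lies in $\Lambda'$, which forces $m\ge1$. The claim follows.

Since $e_{-1}-e_1\equiv e_1+e_{-1}$ modulo $2\Lambda'$, we obtain $S_\nn\in K$. The word $W(\kk)$ neither begins nor ends with $e_0$. Hence the corresponding coefficient of $S_\nn$, in the letters $2e_0,e_1,e_{-1}$, is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motivic}]
By Proposition \ref{prop:invertible}, the $F_w$ elements $\za(\bb)$ are linearly independent. Since $\dim\OO_w=F_w$, they form a basis. Write
\[
2^{\len(\kk)}\za(\kk)=\sum_{\bb\in\BB_w} a_\bb\,2^{\len(\bb)}\za(\bb).
\]
Then $N(\nn,\kk)=\sum_\bb a_\bb N(\nn,\bb)$ for all $\nn$. Propositions \ref{prop:invertible} and \ref{prop:integral} give $a_\bb\in\Zt$.
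\end{proof}

\subsection{Two identities on $M_{0,5}$}
Let $\sigma\in\uu_n$ with $n\ge2$. We use the rules of \S\ref{subsec:cocycle}. The inclusion $C_2\subset C_1$ gives $f=c_{C_1}(0,1)$ and $\chi=c_{C_1}(0,-1)$. Put $h=c_{C_1}(0,\infty)$, so that $c_{C_1}(\infty,-1)=\chi-h$. The maps $t\mapsto t^2$, $t\mapsto1-t$ and $t\mapsto t/(t-1)$ give, in this order,
\begin{equation}\label{eq:symmetries}
f=\psi_1(2x,y,y),\qquad f(y,x)=-f(x,y),\qquad h=f(x,-x-y).
\end{equation}

\begin{prop}\label{prop:polygons}
In $\pp(M)$ we have
\begin{gather}
\psi_1(X',Y',Z)=(\chi-h)(X,Y+Z)+f(X',Y')-(\chi-h)(X+Z,Y),\label{eq:square}\\
\psi_{-1}(X+2X'+Z,\ Y+Y'+Z,\ Y')=\chi(X+Z,Y)+\psi_1(X',Y',Z).\label{eq:triangle}
\end{gather}
\end{prop}

\begin{proof}
On the line $s=-1$, the residues of $\Omega$ at $t=0,1,-1$ are $X',Y',Z$. So the left side of \eqref{eq:square} is $c_M((-1,0),(-1,1))$. We compute it again along the boundary, through $(\infty,0)$ and $(\infty,1)$. On the components $t=0$, $s=\infty$ and $t=1$, the residues at $0$ and $1$ are
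\[
(X+Z,Y),\qquad (X',Y'),\qquad (X,Y+Z),
\]
respectively. Rules (a) and (c) give \eqref{eq:square}.

Next consider the morphism $C_2\to M$, $\lambda\mapsto(\lambda,\lambda^2)$. The pull-back of $\Omega$ has residues $X+2X'+Z$, $Y+Y'+Z$ and $Y'$ at $\lambda=0,1,-1$. The point $\lambda=-1$ maps to $(-1,1)$. The point $\lambda=0$ maps to the point $P\in\overline M$ with $s=t/s=0$, which is the point $s=0$ of the boundary component $t=0$. The left side of \eqref{eq:triangle} is therefore $c_M(P,(-1,1))$. The right side is the sum of $c_M(P,(-1,0))$ and $c_M((-1,0),(-1,1))$.
\end{proof}

We evaluate these identities in an explicit module.

\begin{lem}\label{lem:module}
The following formulas define a right action of $\pp(M)$ on $R\oplus R$:
\begin{gather*}
(u,v)X'=(ux,0),\qquad (u,v)Y'=(uy,0),\qquad (u,v)Z=(0,u),\\
(u,v)X=(0,\,vx+u^y-u),\qquad (u,v)Y=(0,\,vy-u^y).
\end{gather*}
Moreover, $(1,0)\psi_1(X',Y',Z)=(f,\varphi)$ and
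\begin{equation}\label{eq:phi}
\varphi=(\partial_y-\partial_x)(\chi-h).
\end{equation}
\end{lem}

\begin{proof}
We check \eqref{eq:relations}. In the four relations $[X,Y']$, $[X',Y]$, $[X',X+Z]$ and $[Y',Y+Z]$, both compositions are zero. In $[Z,X+X']$ both compositions send $(u,v)$ to $(0,ux)$, and in $[Z,Y+Y']$ both send it to $(0,uy)$. The formula for $(1,0)\psi_1(X',Y',Z)$ follows from the definitions of $f$ and $\varphi$.

Now apply \eqref{eq:square} to $(1,0)$ and take second components. The operators $X+Z$ and $Y$ kill $(1,0)$, and $f(X',Y')$ contributes only to the first component. For the remaining term we use
\begin{align*}
(1,0)X&=(0,-1), & (0,v)X&=(0,vx),\\
(1,0)(Y+Z)&=(0,1), & (0,v)(Y+Z)&=(0,vy).
\end{align*}
This gives \eqref{eq:phi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generators}}
For $n=1$, the element $\sigma_1$ of \S\ref{subsec:galois} has $f=0$, $\chi=y$ and $\varphi=1$, so it satisfies the theorem. From now on let $n\ge3$ be odd, and put
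\[
L=\{\sigma\in\uu_n\mid\psi_1(\sigma)\in\Lambda'\}.
\]
By Theorem \ref{thm:Deligne}, this is a free $\Zt$-module of rank $\dim\uu_n$.

\begin{lem}\label{lem:small}
If $\sigma\in L$, then $f,h\in4\Lambda$ and $\varphi\equiv\beta-2\alpha$ modulo $4\Lambda$.
\end{lem}

\begin{proof}
The first identity of \eqref{eq:symmetries} shows that $f\in\Zt\langle4x,y\rangle$. So the coefficient in $f$ of a word with $j$ letters $x$ is divisible by $4^j$. By the second identity it is also divisible by $4^{n-j}$. Since $n$ is odd, $f\in2^{n+1}\Zt\langle x,y\rangle$. The same holds for $h$, by the third identity. A Lie polynomial of degree $n$ has degree at most $n-1$ in $x$, and so $f,h\in4\Lambda$. The last assertion follows from \eqref{eq:phi}, because $\partial_y\chi=\beta$ and $\partial_x\chi=2\alpha$.
\end{proof}

\begin{lem}\label{lem:injective}
The map $L/2L\to\Lambda/2\Lambda$ induced by $\sigma\mapsto\chi$ is injective.
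\end{lem}

\begin{proof}
In the enveloping algebra of $\pp(M)$, consider the subrings
\[
O_1=\Zt\langle2X',Y',Z\rangle,\qquad O_2=\Zt\langle2X,Y\rangle .
\]
The relations \eqref{eq:relations} give
\begin{align*}
[2X,2X']&=2[2X',Z], & [2X,Y']&=0, & [2X,Z]&=[Z,2X'],\\
[Y,2X']&=0, & [Y,Y']&=[Y',Z], & [Y,Z]&=[Z,Y'].
\end{align*}
So $\ad(2X)$ and $\ad(Y)$ preserve $O_1$, and the $\Zt$-span $O_1O_2$ of the products is a ring.

Let $\sigma\in L$ with $\chi\in2\Lambda$. By Lemma \ref{lem:small}, both $\chi-h$ and $f$ lie in $2\Lambda$. Hence \eqref{eq:square} shows that $\psi_1(X',Y',Z)\in2O_1O_2$. As a vector space, the enveloping algebra is $\Q\langle X',Y',Z\rangle\otimes\Q\langle X,Y\rangle$. Applying the augmentation to the second factor, we find $\psi_1(X',Y',Z)\in2O_1$. This means that $\sigma\in2L$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:key}
If $\sigma\in L$, then $\chi\in\theta\Lambda+y\Lambda+2\Lambda$.
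\end{lem}

\begin{proof}
Apply \eqref{eq:triangle} to the vector $(1,0)$ of Lemma \ref{lem:module}. The second component of the right side is $\varphi$. On the left side, $\psi_{-1}$ is a $\Zt$-linear combination of words in the letters $\eta=2e_0$, $e_1$, $e_{-1}$, and these letters act by
\begin{align*}
(u,v)\eta&=(2u\xi,\ v\xi+2u^y),\\
(u,v)e_1&=(uy,\ vy+u-u^y),\\
(u,v)e_{-1}&=(uy,\ 0).
\end{align*}

Take a word $\ell_1\cdots\ell_n$ in these letters. Let $u_i$ be the first component of $(1,0)\ell_1\cdots\ell_i$, with $u_0=1$. It is obtained from $\ell_1\cdots\ell_i$ by the substitution $\eta\mapsto2\xi$, $e_{\pm1}\mapsto y$. The second component of $(1,0)\ell_1\cdots\ell_n$ is
\[
\sum_{i=1}^n\tau_i\,\pi(\ell_{i+1}\cdots\ell_n),\qquad
\tau_i=\begin{cases}2u_{i-1}^y&\text{if }\ell_i=\eta,\\ u_{i-1}-u_{i-1}^y&\text{if }\ell_i=e_1,\\ 0&\text{if }\ell_i=e_{-1},\end{cases}
\]
where $\pi$ is the substitution $\eta\mapsto\xi$, $e_1\mapsto y$, $e_{-1}\mapsto0$. Note that $\pi(\psi_{-1})=\chi$.

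We compute this sum modulo $y\Lambda+4\Lambda$.
\begin{itemize}
\item We have $\tau_1=1$ if $\ell_1=e_1$, and $\tau_1=0$ otherwise.
\item If $i\ge2$ and $\ell_1\ne\eta$, then $\tau_i\in y\Lambda$.
\item If $\ell_1=\eta$, then $\tau_2=2\xi$ when $\ell_2=e_1$, and $\tau_2=0$ otherwise.
\item If $\ell_1=\eta$ and $i\ge3$, then $\tau_i\in4\Lambda$. One factor $2$ comes from $\ell_1$. If $\tau_i\neq0$, then either $\ell_i=\eta$, or $\ell_i=e_1$ and $\ell_{i-1}=\eta$, and each case gives a second factor $2$.
\end{itemize}
Write $\alpha=\xi\alpha'+y\alpha''$, so that $\chi=\xi\xi\alpha'+\xi y\alpha''+y\beta$. Summing over the words of $\psi_{-1}$, we obtain
\[
\varphi\equiv\beta+2\xi\alpha''\pmod{y\Lambda+4\Lambda}.
\]
On the other hand, Lemma \ref{lem:small} gives $\varphi\equiv\beta-2\xi\alpha'$ modulo $y\Lambda+4\Lambda$. Hence $\alpha'\equiv\alpha''$ modulo $2\Lambda$, and
\[
\chi\equiv\xi(\xi+y)\alpha'\equiv\theta\alpha'\pmod{y\Lambda+2\Lambda}.\qedhere
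\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
The ring $\overline\Lambda=\Lambda/2\Lambda=\F_2\langle\xi,y\rangle$ is the restricted enveloping algebra of the free restricted Lie algebra $\mathfrak{l}$ on $\xi,y$, and $\mathfrak l$ is its space of primitive elements. Let $\mathfrak s\subset\mathfrak l$ be the restricted subalgebra generated by $\theta$ and $y$.

Extend a basis of $\mathfrak s$ to an ordered basis of $\mathfrak l$, with the elements of $\mathfrak s$ first. By the restricted Poincar\'e--Birkhoff--Witt theorem \cite[Chapter V, \S7]{Jacobson}, the ordered square-free monomials form a basis of $\overline\Lambda$. Those that begin with an element of $\mathfrak s$ span the right ideal $\mathfrak s\overline\Lambda$. It follows that
\[
\mathfrak l\cap\mathfrak s\overline\Lambda=\mathfrak s .
\]
For $\sigma\in L$, the reduction of $\chi$ is primitive, and it lies in $\mathfrak s\overline\Lambda$ by Lemma \ref{lem:key}. So it belongs to the degree $n$ part $\mathfrak s_n$ of $\mathfrak s$.

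The space $\mathfrak s$ is spanned by the homogeneous elements of the ordinary Lie algebra generated by $\theta,y$ and their iterated squares. Squares have even degree, and so does $\theta$. Since $n$ is odd, $\mathfrak s_n$ is therefore contained in the Lie algebra generated by the elements $\ad(\theta)^j(y)$, $j\ge0$. This Lie algebra has one generator in each odd degree. The graded dimensions of a free Lie algebra do not depend on the ground field, and so
\[
\dim_{\F_2}\mathfrak s_n\le\dim_\Q\uu_n=\dim_{\F_2}L/2L .
\]
By Lemma \ref{lem:injective}, the map $L/2L\to\mathfrak s_n$ is thus bijective. Choose $\sigma_n\in L$ with image $\ad(\theta)^k(y)$. The other two conditions hold by Lemma \ref{lem:small}.
\end{proof}

\section{Further remarks}

\subsection{Weight three}
Let $\sigma_3\in\uu_3$ be the element that takes the value $16$ on the motivic $\zeta(3)$. The evaluations $\zeta(\bar3)=-\frac34\zeta(3)$ and $\zeta(\bar2,1)=\frac18\zeta(3)$ give
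\[
\chi=3[\xi,[\xi,y]]+[[\xi,y],y],\qquad h=8[[\xi,y],y].
\]
Modulo $2\Lambda$, the first element is $[\theta,y]$, as in Theorem \ref{thm:generators}. Formula \eqref{eq:phi} gives $\varphi=3\xi\xi+8\xi y+5y\xi+14yy$. In the notation of the proof of Proposition \ref{prop:invertible},
\[
\tfrac12\partial_yv_{(3)}=3\xi\xi+3\xi y+3y\xi+7yy,\qquad \tfrac12\partial_yv_{(1,1,1)}=yy .
\]
The coefficients of $\xi y$ and $yy$ form a matrix of determinant $3$. These values agree with the known congruences
\[
\zA(\bar1,2)=\tfrac34Z(3),\qquad \zA(\bar1,1,1)=-\tfrac13q^3-\tfrac78Z(3),
\]
where $q=((2^{p-1}-1)/p)_p$ and $Z(3)=(B_{p-3}/3)_p$, and $B_j$ denotes the Bernoulli numbers (cf.\ \cite{Zhao1}).

\subsection{Linear independence}
By Theorems \ref{thm:main} and \ref{thm:motivic}, the assignment $\za(\kk)\mapsto\zA(\kk)$ is a well-defined linear map of $\OO_w$ onto $\E_w^{\A}$. Conjecture \ref{conj:Zhao} is equivalent to its injectivity. In weights one and two we have $\zA(\bar1)=-2q$ and $\zA(\bar1,1)=q^2$. Injectivity there is the statement that there are infinitely many non-Wieferich primes, which was proved recently by Bachmann \cite{Bachmann}. In weight three it is the linear independence of $q^3$ and $Z(3)$ over $\Q$. Our method gives no information on questions of this kind.

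\end{document}
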